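# Zoll projective structures: Lipschitz connections, non-compact surfaces, and local rigidity in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** LeBrun and Mason proved that a compact surface with a torsion-free connection all of whose geodesics are simple closed curves is $S^2$ or $\mathbb{RP}^2$, and that on $\mathbb{RP}^2$ such a connection is projectively standard if it is of class $C^3$. We remove the compactness hypothesis and replace $C^3$ by Lipschitz, answering two of their questions. We also prove the rigidity statement on $\mathbb{RP}^n$, for every $n\ge3$, for tame Zoll connections in a $C^1$-neighbourhood of the standard one.

## 1. Introduction

Manifolds are smooth, connected and without boundary, and connections are torsion-free. Following [LM1], a connection $\nabla$ is **Zoll** if all its geodesics are simple closed curves. It is **tame** if, in addition, the lifted geodesics form a locally trivial circle fibration of $\mathbb PTM$. We call $\nabla$ **standard** if some diffeomorphism $M\to\mathbb{RP}^n$ carries its geodesics to projective lines.

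### Previous results

LeBrun and Mason proved that a *compact* Zoll surface is $S^2$ or $\mathbb{RP}^2$. They also proved that every Zoll connection on $\mathbb{RP}^2$ is standard. This is [LM1, Theorem 3.4], which is stated for $C^{3,\alpha}$ connections and whose proof works for $C^3$. It generalizes Green's theorem [G] on Riemannian metrics. Later work on the twistor construction [R, LM3, BP] concerns the sphere and magnetic flows. As far as I know, three limitations have remained.

1. **Regularity.** The remark closing §3 of [LM1] asks for a proof valid for $C^2$ connections.
2. **Compactness.** Whether a Zoll surface must be compact is stated as an open problem in [LM2, §4]. It is known if tameness is assumed [LM1, Lemma 2.8]. Local triviality is likewise assumed in the recent classification [Ma] of Zoll families of hypersurfaces.
3. **Dimension.** On $\mathbb{RP}^n$, $n\ge3$, rigidity is known for Levi-Civita connections of Zoll metrics, by work of Berger, Kazdan, Weinstein and Yang [B, Y]. The relevant linear X-ray problems are solved in [Mi, BE]. Deformations of the standard projective structure were studied by Eastwood and Stolovitch [ES]. I know of no published account of that work, and I claim no priority for rigidity under infinitesimal or one-parameter deformations.

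### New results

**Theorem A.** *Let $\nabla$ be a Zoll connection with locally Lipschitz Christoffel symbols on a surface $M$, not assumed compact.*

1. *$M$ is diffeomorphic to $S^2$ or $\mathbb{RP}^2$.*
2. *In the second case there is a $C^{2,1}$ diffeomorphism $\Phi:M\to\mathbb{RP}^2$ carrying the geodesics to projective lines. If $\nabla$ is $C^{k,\alpha}$, with $k\ge1$ and $0\le\alpha\le1$, then $\Phi$ is $C^{k+2,\alpha}$.*

The regularity of $\Phi$ is optimal, since the pull-back of the standard connection by any $C^{2,1}$ diffeomorphism is Lipschitz.

**Theorem B.** *Let $D$ be the Levi-Civita connection of the curvature $1$ metric $g$ on $\mathbb{RP}^n$, $n\ge3$. There is $\varepsilon(n)>0$ such that a smooth connection $\nabla$ with $\|\nabla-D\|_{C^1}<\varepsilon(n)$ is standard under either of these hypotheses:*

1. *every geodesic of $\nabla$ is closed, of $g$-length at most $3\pi/2$;*
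2. *$\nabla$ is a tame Zoll connection.*

Here $\nabla$ need not be metrizable or lie in a one-parameter family, and no bound on its higher derivatives is assumed. Theorem B is local: I do not prove that every tame Zoll connection on $\mathbb{RP}^n$, $n\geq3$, is standard.

### Method

A **Killing form** is a $1$-form $K$ with $(\nabla K)(v,v)=0$ for all $v$. Both rigidity proofs construct $n(n+1)/2$ independent Killing forms.

On a surface we obtain one from the pencil of geodesics through a point. It is the real counterpart of the section defining a twistor line in [LM1], and Proposition 4.2 replaces the vanishing of $H^1(\mathcal O)$ used there.

The energy identities we use are Pestov identities; see [DP] for non-geodesic flows on surfaces and [PSU] for higher dimensions. Proposition 5.2 is related to the use of the fibrewise Hilbert transform in [PU]. The frequency splitting in Lemma 6.2 is borrowed from velocity averaging [GLPS].

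## 2. Preliminaries

Let $n=\dim M\geq2$. Fix a smooth metric $g$, with Levi-Civita connection $D$, unit sphere bundle $SM$, geodesic vector field $X_0$ and Liouville measure $\mu$. Write $\nabla=D+A$. Adding $\beta(u)v+\beta(v)u$ to $A(u,v)$, for a $1$-form $\beta$, does not change the unparametrized geodesics. We therefore always assume $\operatorname{tr}A(v,\cdot)=0$.

Put $c(x,v)=g(A(v,v),v)$. Parametrized by $g$-arclength, the geodesics of $\nabla$ satisfy
$$D_tv=-A(v,v)+c\,v .$$
They define a locally Lipschitz vector field $X$ on $SM$, with flow $\phi_t$. We regard a $1$-form $K$ as the function $K(v)$ on $SM$, and a symmetric $2$-tensor $f$ as the function $f(v,v)$. Then
$$XK=(\nabla K)(v,v)+cK,\qquad \operatorname{div}_\mu X=(n+1)c. \tag{2.1}$$
For the second formula, the quadratic vector field $v\mapsto A(v,v)$ on $T_xM$ is divergence-free and has radial component $c$ on the unit sphere. Its tangential part therefore has spherical divergence $-2c-(n-1)c$.

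**Lemma 2.1.** *Suppose that $M$ is compact and $\phi_{T(z)}z=z$ for a positive, Lipschitz, flow-invariant function $T$. Then*
$$\psi(z)=-\frac1{T(z)}\int_0^{T(z)}t\,c(\phi_tz)\,dt$$
*is Lipschitz and satisfies $X\psi=-c$. The measure $e^{(n+1)\psi}\mu$ is flow-invariant.*

*Proof.* The Lipschitz field $TX$ has divergence $(n+1)Tc$, and its time-one map is the identity. Liouville's formula for the Jacobian gives $\int_0^Tc(\phi_tz)\,dt=0$ for almost every $z$, hence for every $z$. Integration by parts now gives $X\psi=-c$. The last assertion follows from (2.1). ∎

**Lemma 2.2.** *Suppose that $M\approx\mathbb{RP}^n$ is covered by charts, of class at least $C^2$, carrying geodesics into straight lines. Then $\nabla$ is standard, by a diffeomorphism as regular as the charts.*

*Proof.* The transition maps preserve line segments, so by a classical theorem they are locally projective. The charts thus continue to a developing map from the universal cover $S^n$ to the sphere of rays in $\mathbb R^{n+1}$. This is a local diffeomorphism of spheres, hence a diffeomorphism.

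It conjugates the deck involution to a map induced by some $L\in GL(n+1,\mathbb R)$, and after scaling $L^2=I$. Since the involution has no fixed point, $1$ is not an eigenvalue of $L$. So $L=-I$, and the developing map descends. ∎

## 3. The topology of Zoll surfaces

Let $(M,\nabla)$ be as in Theorem A. For $z\in SM$, let $\gamma_z$ be the geodesic through $z$ and $T(z)$ its length. By uniqueness for ODEs, distinct geodesics meet transversally. Until Lemma 3.3 we assume that $M$ is orientable.

The function $T$ is lower semicontinuous, because periods are locally bounded below and a limit of periods is a period. By Baire's theorem, the flow-invariant set $G$ of continuity points of $T$ is non-empty.

Fix $z$, and choose $C^1$ coordinates $(s,w)\in\mathbb R/\mathbb Z\times(-1,1)$ in which $\gamma_z=\{w=0\}$. As long as a geodesic stays $C^1$-close to $\gamma_z$, it is a graph $w=w(s)$, with $s$ in an interval of $\mathbb R$. Let
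$$\Pi:(w(0),w'(0))\mapsto(w(1),w'(1))$$
be the return map. Then $z\in G$ if and only if $\Pi$ is the identity near $0$. In particular $G$ is open.

Simplicity of the geodesics has the following consequence.

> $(*)$ Along such a graph, $w(s+1)-w(s)$ vanishes identically or nowhere.

Indeed, at a zero the geodesic passes twice through one point, so it has closed up. A geodesic that remains a graph for all positive time, or for all negative time, cannot spiral monotonically, since it is periodic. By $(*)$ it closes after one turn.

**Lemma 3.1.** *If $z\notin G$, there are geodesics disjoint from $\gamma_z$ and arbitrarily $C^1$-close to it as closed curves.*

*Proof.* Take $p_i\to0$ with $\Pi p_i\ne p_i$. By $(*)$, after passing to a subsequence and possibly changing the sign of $w$, the corresponding graphs satisfy $w_i(s+1)>w_i(s)$.

Let $B$ be a small closed disc about $0$. The forward $\Pi$-orbit of $p_i$ must leave $B$. Let $\Pi^{k_i}p_i$ be its last point before it first does so. Then $k_i\to\infty$, and along a subsequence $\Pi^{k_i}p_i\to p\in B$. We have $p\neq0$, since $\Pi p\notin\operatorname{int}B$.

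All backward iterates of $p$ lie in $B$. So the geodesic $\eta$ through $p$ closes after one turn. Its graph satisfies $w\ge0$, because $w_i(s+k_i)\ge w_i(s)\to0$ for $0\le s\le1$. Since $\eta\ne\gamma_z$, the two cannot be tangent, and so $w>0$. Finally, let $B$ shrink. ∎

**Lemma 3.2.** *$T$ is continuous, and any two geodesics meet.*

*Proof.* Let $G_0$ be a component of $G$, and let $\delta$ be any geodesic. Removing the two orbits over $\delta$ does not disconnect the $3$-manifold $G_0$. On what remains, $\#(\gamma_z\cap\delta)$ is locally constant by transversality. It therefore equals a constant $N(\delta)$. If $\delta=\gamma_{z_0}$ with $z_0\in G_0$, then $N(\delta)\ge1$, as we see by rotating $z_0$ slightly.

It suffices to show that $G_0$ is closed. Suppose that $z_j\in G_0$ and $z_j\to z\notin G_0$. Then $z\notin G$.

If $T(z_j)$ were unbounded, $\gamma_{z_j}$ would follow $\gamma_z$ for arbitrarily many turns before closing. It would meet a fixed geodesic $\delta$ crossing $\gamma_z$ in more than $N(\delta)$ points, which is impossible. So $T(z_j)$ is bounded. For large $j$, all of $\gamma_{z_j}$ is then a graph, and it closes after one turn. Thus $\gamma_{z_j}\to\gamma_z$ in $C^1$.

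Fix $z_0\in G_0$. The geodesic $\gamma_{z_0}$ meets every $\gamma_{z_j}$. Hence it meets $\gamma_z$, necessarily transversally. It therefore crosses a geodesic $\eta$ given by Lemma 3.1, so $N(\eta)\ge1$. But $\gamma_{z_j}$ is disjoint from $\eta$ for large $j$, so $N(\eta)=0$. This is a contradiction. ∎

**Proof of Theorem A(1).** Fix a geodesic $\gamma$. By Lemma 3.2,
$$SM=\{\phi_tz:\ z\in SM|_\gamma,\ 0\le t\le T(z)\},$$
and this set is compact.

Rotating $z$ to $-z$ in its fibre gives a based homotopy from $\gamma_z$ to its inverse. If $M$ had positive genus, $\pi_1(M)$ would be torsion-free, so all geodesics would be contractible. The universal cover would then be a non-compact orientable Zoll surface, which we have just excluded. Hence $M\approx S^2$.

If $M$ is not orientable, its orientation cover is Zoll, so $M\approx\mathbb{RP}^2$. ∎

From now until the end of §5, $M=\mathbb{RP}^2$, $g$ is the round metric, and $\sigma$ is the antipodal map of $S^2$. The letter $T$ denotes the length of geodesics in $M$.

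**Lemma 3.3.**

1. *$T$ is Lipschitz, and on $SS^2$ we have $\phi_{T(z)}z=\sigma z$.*
2. *For $\tilde x\in S^2$ and $\theta\in S_{\tilde x}S^2$, let $\alpha_\theta$ be the open geodesic arc from $\tilde x$ to $\sigma\tilde x$ with initial direction $\theta$. These arcs partition $S^2\setminus\{\tilde x,\sigma\tilde x\}$.*
3. *Distinct points $x,y\in M$ lie on a unique geodesic. Its tangent line $\ell(x,y)\subset T_yM$ depends continuously on $(x,y)$.*

*Proof.* (1) A geodesic $\tilde\gamma\subset S^2$ meets $\sigma\tilde\gamma$ by Lemma 3.2. Both are components of the preimage of one embedded circle, so they coincide. Thus $\phi_Tz=\sigma z$, and $T$ is half the length upstairs, hence continuous.

For $z'$ near $z$ in $SM$, the point $\phi_{T(z)}z'=\phi_{T(z)-T(z')}z'$ is within $Cd(z,z')$ of $z'$. Since $X$ has no zeros, $|T(z)-T(z')|\le C'd(z,z')$.

(2) The number $\#(\alpha_\theta\cap\alpha_{\theta'})$ is locally constant on the connected set $\{\theta\ne\theta'\}$. Indeed, the intersections are transverse, and they cannot approach the endpoints, where the two arcs have different directions. For opposite directions the number is $0$, by simplicity. So the arcs are disjoint.

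The map $(\theta,s)\mapsto\alpha_\theta(sT(\theta))$ from $S^1\times(0,1)$ to the twice-punctured sphere is therefore continuous, injective and proper. By invariance of domain it is onto.

(3) This follows from (2) and compactness. ∎

## 4. The X-ray transform on one-forms

We work on $SS^2\cong SO(3)$. Let $V$ generate the rotation of the fibres, and put $H=[V,X_0]$. Then $[V,H]=-X_0$ and $[X_0,H]=V$. We have $X=X_0+\lambda V$, where $\lambda$ is Lipschitz and $V\lambda=3c$ by (2.1). Hence, almost everywhere,
$$[V,X]=H+3cV,\qquad [X,H]=-\lambda X+qV,\qquad q:=1+\lambda^2-H\lambda\in L^\infty. \tag{4.1}$$
Put $p=e^{3\psi}$, with $\psi$ from Lemma 2.1. Then $Xp=-3cp$, and the measure $p\mu$ is invariant. Both $p$ and $q$ are $\sigma$-invariant, so they are $T$-periodic along orbits.

We use a standard fact about Lipschitz flows, which follows by passing to bi-Lipschitz flow boxes. For $u,h\in L^2$, the equation $Xu=h$ holds in distributions if and only if, along almost every orbit, $u$ has an absolutely continuous representative with derivative $h$.

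**Lemma 4.1.** *Along almost every orbit, each $y\in H^1_{\rm loc}(\mathbb R)$ with $y(t+T)=-y(t)$ satisfies*
$$\int_0^Tp\,(\dot y^2-qy^2)\,dt\ge0 .$$
*Equality implies*
$$(p\dot y)^{\displaystyle\cdot}+pq\,y=0. \tag{4.2}$$

*Proof.* By the theorems of Rademacher and Fubini, along almost every orbit $X$ is differentiable at almost every time. Along such an orbit, dominated convergence and Gronwall's inequality show that the flow is differentiable, with derivative solving the variational equation. By (4.1), the $H$-component $y$ of a solution of that equation satisfies $\ddot y-3c\dot y+qy=0$, which is (4.2). Its $V$-component is $\dot y$.

Fix any $t_0$, and let $y_0$ solve (4.2) with $y_0(t_0)=0$ and $\dot y_0(t_0)=1$. Then $y_0$ is the normal component of the variation obtained by turning the geodesic to the left at time $t_0$. By Lemma 3.3(2), the turned arcs stay on the left of the original closed geodesic until they reach the antipodal point. So $y_0\ge0$ on $I=(t_0,t_0+T)$. A non-zero solution has no double zero, so $y_0>0$ on $I$.

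For $y$ compactly supported in $I$,
$$\int_Ip(\dot y^2-qy^2)\,dt=\int_Ip\,y_0^2\Big(\frac d{dt}\frac y{y_0}\Big)^2dt\ge0 .$$
By density the inequality holds on $H^1_0(I)$. Every antiperiodic $y$ vanishes at some $t_0$, which proves the first assertion. A null vector of a non-negative quadratic form lies in its kernel, which gives (4.2). ∎

**Proposition 4.2.** *Let $a$ be an $L^\infty$ one-form on $M$. If $XU=a$ for some $U\in H^1(SM)$, then $da=0$ in distributions.*

*Proof.* Lift to $S^2$, and put $P=VU$ and $Q=HU-Va$. Both lie in $L^2$. We have $V^2a=-a$ and $X_0Va-Ha=\omega$, where $\omega=*da$ is a distribution independent of $v$. So (4.1) gives
$$XP=-Q-3cP,\qquad XQ=qP-\omega . \tag{4.3}$$
The products in this computation make sense because Lipschitz functions multiply $H^{-1}$.

Let a subscript $\delta$ denote averaging over rotations of $S^2$ against a smooth approximate identity. This operation commutes with $X_0$ and $V$. Since $\lambda$ is Lipschitz, Friedrichs' commutator lemma gives $X(u_\delta)-(Xu)_\delta\to0$ in $L^2$ for every $u\in L^2$. By (2.1),
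$$\int\big(Q_\delta\,XP_\delta+P_\delta\,XQ_\delta+3c\,P_\delta Q_\delta\big)\,d\mu=0 .$$
Also $\int\omega_\delta P_\delta\,d\mu=0$, because $P_\delta=VU_\delta$ and $V\omega_\delta=0$. Inserting (4.3) and letting $\delta\to0$, we obtain
$$\int(Q^2-qP^2)\,d\mu=0. \tag{4.4}$$

Put $y=P/p$. Then $Xy=-Q/p$. Since $\sigma$ reverses $V$, the function $y$ is odd under $\sigma$, hence antiperiodic along orbits. By invariance of $p\mu$, (4.4) reads
$$\int\Big(\frac1T\int_0^Tp\,(\dot y^2-qy^2)\,dt\Big)\,p\,d\mu=0 .$$
By Lemma 4.1, $y$ solves (4.2) along almost every orbit. This says that $XQ=qP$. Comparison with (4.3) gives $\omega=0$. ∎

## 5. Killing forms from pencils of geodesics

Let $d(\cdot,\cdot)$ and $dx$ denote round distance and area on $M$.

**Lemma 5.1.** *There is a constant $C$ with the following properties.*

1. *For each $x$, the line field $\ell(x,\cdot)$ is locally Lipschitz on $M\setminus\{x\}$, with derivative at $y$ bounded by $C/d(x,y)$.*
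2. *For each $y$ and each Borel function $h\ge0$ on $\mathbb PT_yM$,*
$$\int_M\frac{h(\ell(x,y))}{d(x,y)}\,dx\le C\int_{\mathbb PT_yM}h\,d\theta .$$

*Proof.* (1) Take normal coordinates $(s,w)$ at $y$, with $\ell(x,y)$ the $s$-axis. Geodesics of slope at most $1$ solve $w''=F(s,w,w')$, where $F$ is bounded and Lipschitz with uniform constants. Let $r$ be a small fixed multiple of $d(x,y)$.

Let $y'$ be sufficiently close to $y$, with first coordinate $s'$. By continuity of $\ell$, the geodesics from $x$ through $y$ and $y'$ contain graphs $w_1,w_2$ over $|s|\le2r$ passing through these points. The graphs avoid $x$, so by Lemma 3.3(3) they are equal or disjoint.

Thus $e=|w_2-w_1|$ satisfies $|e''|\le C(e+|e'|)$. For $|s|\le r$, Gronwall's inequality gives
$$0\le e(s'+s)\le e(s')+se'(s')+Cs^2\big(e(s')+|e'(s')|\big).$$
Taking $s=\pm r$, with $Cr\le\frac12$, we find $|e'(s')|\le Ce(s')/r$. Both $e(s')$ and $|w_1'(s')|$ are at most $Cd(y,y')$. Hence
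$$|w_2'(s')|\le C\,d(y,y')/d(x,y).$$
This bounds the pointwise Lipschitz constant at every $y\ne x$, and proves (1).

(2) Let $E(\theta,t)$ be the base point of $\phi_t(y,\theta)$, for $\theta\in S_yM$ and $0<t\le T(y,\theta)/2$. This Lipschitz map is onto $M\setminus\{y\}$, and $\ell(E(\theta,t),y)=\mathbb R\theta$.

We have $|\partial_tE|=1$. Also $|\partial_\theta E|\le Ct$, because $E(\theta,0)=y$ and $\partial_tE$ is Lipschitz in $\theta$. Finally $d(E(\theta,t),y)\ge t/C$. For small $t$ this holds because geodesics have bounded curvature, and for the remaining $t$ it holds by simplicity and compactness. The area formula gives (2). ∎

Let $\kappa_x$ be a unit $1$-form annihilating $\ell(x,\cdot)$. It is defined locally on $M\setminus\{x\}$, up to sign. The integral curves of $\ell(x,\cdot)$ are geodesics. So wherever $\kappa_x$ is differentiable, the quadratic form $(\nabla\kappa_x)(v,v)$ vanishes on $\ker\kappa_x$. It therefore factors:
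$$(\nabla\kappa_x)(v,v)=a_x(v)\,\kappa_x(v),\qquad |a_x|\le C/d(x,\cdot). \tag{5.1}$$
The $1$-form $a_x$ does not depend on the sign of $\kappa_x$. It is integrable on $M$, and jointly measurable in $x$ and the base point.

**Proposition 5.2.** *For almost every $x$, the form $a_x$ is closed.*

*Proof.* By Lemma 5.1(1), the function $\kappa_x^2$ belongs to $W^{1,1}(SM)$. By (2.1) and (5.1),
$$X\big(\tfrac12\log(\kappa_x^2+\delta)\big)=(a_x+c)\,\frac{\kappa_x^2}{\kappa_x^2+\delta}.$$
Letting $\delta\to0$, we get $X(\log|\kappa_x|+\psi)=a_x$ in distributions.

The function $\log|\kappa_x|$ is not in $H^1$, but its averages in $x$ are. For $\rho\in C^0(M)$, put
$$U=\int\rho(x)\log|\kappa_x|\,dx,\qquad a=\int\rho(x)\,a_x\,dx .$$
Then $a\in L^\infty$ by (5.1), and $X\big(U+\psi\int\rho\big)=a$.

To see that $U\in H^1$, take a local orthonormal frame. Let $\vartheta$ be the angle of $v\in S_yM$, and $\theta(x,y)\in\mathbb R/\pi\mathbb Z$ the angle of $\ell(x,y)$. Then
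$$\log|\kappa_x|=\log|\sin(\vartheta-\theta)|=-\log2-\sum_{j\ne0}\frac{e^{2ij(\vartheta-\theta)}}{2|j|}.$$
Up to factors of modulus one, the coefficients of $e^{2ij\vartheta}$, $j\neq0$, in $\partial_\vartheta U$ and $\partial_yU$ are therefore
$$\int\rho\,e^{-2ij\theta}\,dx\qquad\text{and}\qquad\int\rho\,(\partial_y\theta)\,e^{-2ij\theta}\,dx .$$
The constant terms vanish. These integrals are the Fourier coefficients of the push-forwards of $\rho\,dx$ and $\rho\,\partial_y\theta\,dx$ under $x\mapsto\theta(x,y)$. By Lemma 5.1, both push-forwards have densities bounded by $C\|\rho\|_\infty$, for almost every $y$. Parseval's identity gives $U\in H^1$.

Since $\psi$ is Lipschitz, Proposition 4.2 gives $da=0$. As $\rho$ is arbitrary, $da_x$ annihilates any given test function for almost every $x$. Using a countable $C^1$-dense set of test functions finishes the proof. ∎

Call $x$ **good** if $a_x$ is closed. For good $x$ we can write $a_x=-dh$ locally on $M\setminus\{x\}$, with $h$ Lipschitz. By (5.1), $e^h\kappa_x$ is then a Killing form. It continues along every path in $M\setminus\{x\}$ as a nowhere-zero Killing form with kernel $\ell(x,\cdot)$.

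**Lemma 5.3.** *A locally Lipschitz Killing form $K$ on a connected open set is locally $C^{1,1}$, and is $C^{k+1,\alpha}$ if $\nabla$ is $C^{k,\alpha}$. If it vanishes on a non-empty open subset, it vanishes identically.*

*Proof.* In coordinates, $\partial_iK_j+\partial_jK_i=2e_{ij}$, where $e_{ij}=\Gamma_{ij}^lK_l$. Hence
$$\partial_i\partial_jK_l=\partial_ie_{jl}+\partial_je_{il}-\partial_le_{ij}$$
in distributions. This gives the regularity by induction. It also gives $|\partial^2K|\le C(|K|+|\partial K|)$. By Gronwall's inequality, the zero set of $(K,\partial K)$ is open as well as closed. ∎

**Proof of Theorem A(2).** Fix $y_0\in M$. Geodesics have measure zero, so we can choose good points $x_1,x_2,x_3$ such that no geodesic contains three of $y_0,x_1,x_2,x_3$. Let $K_1,K_2,K_3$ be the corresponding Killing forms on a small disc about $y_0$.

*These forms are linearly independent over $\mathbb R$.* Suppose that $\sum c_iK_i=0$ with, say, $c_1\ne0$. Then $(c_2,c_3)\neq0$. By Lemma 5.3, the relation persists under continuation in $M\setminus\{x_1,x_2,x_3\}$. Continue it into a small punctured disc about $x_1$.

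There $K_2$ and $K_3$ extend over $x_1$. Their values at $x_1$ are independent, since $\ell(x_2,x_1)\ne\ell(x_3,x_1)$. So
$$\ell(x_1,\cdot)=\ker(c_2K_2+c_3K_3)$$
has a limit at $x_1$. This is absurd, because geodesics leave $x_1$ in all directions.

*Construction of a chart.* Near $y_0$, the forms $K_1,K_2$ are pointwise independent. Write $K_3=\xi_1K_1+\xi_2K_2$, with $\xi_i\in C^{1,1}$. The Killing equations give
$$d\xi_1(v)K_1(v)+d\xi_2(v)K_2(v)=0 .$$
Hence $d\xi_1=\nu K_2$ and $d\xi_2=-\nu K_1$ for a Lipschitz function $\nu$.

From $d(\nu K_i)=0$ we get $d\nu=\nu\beta$, where $\beta$ is the Lipschitz $1$-form determined by $\beta\wedge K_i=-dK_i$ for $i=1,2$. So $\nu\in C^{1,1}$, and $\nu$ vanishes identically or nowhere. It cannot vanish identically, since the $\xi_i$ would then be constant, contradicting linear independence.

Thus $(\xi_1,\xi_2)$ is a $C^{2,1}$ chart near $y_0$. If $\nabla$ is $C^{k,\alpha}$, the same equations show that the chart is $C^{k+2,\alpha}$.

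Along an affinely parametrized geodesic, each $k_i=K_i(\dot\gamma)$ is constant, and $(k_1,k_2)\ne0$. The geodesic therefore lies in the straight line $k_1\xi_1+k_2\xi_2=k_3$. Lemma 2.2 completes the proof. ∎

## 6. Higher dimensions

Now $M=\mathbb{RP}^n$ with $n\ge3$, $g$ is round, and $\nabla=D+A$ is smooth. Making $A$ trace-free increases its norm by at most a constant factor, so we assume $\|A\|_{C^1}\le\varepsilon$ after that normalization. Unless otherwise indicated, norms are $L^2$ norms and constants depend only on $n$.

### 6.1. Reduction to a periodic flow

We use the Seifert–Fuller theorem [F]: *if a vector field generates a free action of $\mathbb R/\pi\mathbb Z$ on a closed manifold, and the quotient has non-zero Euler characteristic, then every sufficiently $C^1$-close smooth vector field has a periodic orbit with period close to $\pi$.*

It applies to $X_0$ on $SM$. The quotient is the Grassmannian of oriented $2$-planes in $\mathbb R^{n+1}$, whose Euler characteristic is $n$ or $n+1$.

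Under hypothesis (2) of Theorem B, the length $T$ of geodesics is continuous, and by this theorem it takes a value below $3\pi/2$. For small $\varepsilon$, it never equals $3\pi/2$. So (2) implies (1), which we assume from now on.

The double cover of $SM$ is
$$\mathbb S=\{z=(x,v)\in\mathbb R^{n+1}\times\mathbb R^{n+1}:\ |x|=|v|=1,\ x\cdot v=0\}.$$
Functions on $SM$ correspond to functions on $\mathbb S$ that are even under $z\mapsto-z$. For $|t|\le2\pi$,
$$\phi_t(x,v)=(x\cos t+v\sin t,\ -x\sin t+v\cos t)+O(\varepsilon)\quad\text{in }C^1. \tag{6.1}$$
Hypothesis (1) forces $T=\pi+O(\varepsilon)$ and $\phi_Tz=-z$. Writing $x(t)$ for the base point of $\phi_tz$, we see that $T$ is the unique zero near $\pi$ of $x(t)\cdot v$. This function is $\sin t+O(\varepsilon)$ in $C^1$. By the implicit function theorem, $T$ is smooth and $\|T-\pi\|_{C^1}\le C\varepsilon$.

Consequently
$$Y:=\frac T\pi X=X_0+B,\qquad\|B\|_{C^1}\le C\varepsilon .$$
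The flow $\phi^Y_t$ of $Y$ also satisfies (6.1), and $\phi^Y_\pi z=-z$. The function $\psi$ of Lemma 2.1 is smooth, with $\|\psi\|_{C^1}\le C\varepsilon$.

### 6.2. An estimate uniform in the connection

Let $N_z=\{x,v\}^\perp\subset\mathbb R^{n+1}$. For a function $u$ on $\mathbb S$, define $\nabla^vu,\nabla^hu\in N_z$ by
$$\nabla^vu\cdot w=du(0,w),\qquad\nabla^hu\cdot w=du(w,0)\qquad(w\in N_z).$$
We regard them as $\mathbb R^{n+1}$-valued functions. Together with $X_0u$, they determine $du$. Differentiating the round flow gives
$$\nabla^vX_0u=X_0\nabla^vu+\nabla^hu. \tag{6.2}$$
In curvature $1$, the Pestov identity [PSU, §2] is
$$\|\nabla^vX_0u\|^2=\|X_0\nabla^vu\|^2-\|\nabla^vu\|^2+(n-1)\|X_0u\|^2 .$$
By (6.2), it is equivalent to
$$2\langle\nabla^vX_0u,\nabla^hu\rangle=\|\nabla^hu\|^2-\|\nabla^vu\|^2+(n-1)\|X_0u\|^2. \tag{6.3}$$

**Lemma 6.1.** *For small $\varepsilon$, every $u\in C^\infty(SM)$ with mean zero on each orbit of $Y$ satisfies*
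$$\|u\|_{H^1}\le C\big(\|Yu\|+\|\nabla^vYu\|\big).$$

*Proof.* Put $h=Yu$, $P=\nabla^vu$ and $Q=\nabla^hu$.

*Step 1: bounding $Q$ by $P$.* We claim that
$$|\langle\nabla^vBu,\nabla^hu\rangle|\le C\varepsilon\|du\|^2 .$$
The inner product has the form $\int\mathcal G(d(Bu),du)\,d\mu$ for a fixed smooth tensor $\mathcal G$. For the skew part of $\mathcal G$, integrate the derivative off $Bu$. The second derivatives of $u$ cancel, leaving at most $C\|Bu\|\|du\|$. For the symmetric part $\mathcal G_s$,
$$\mathcal G_s(d(Bu),du)=\tfrac12B\big(\mathcal G_s(du,du)\big)+O(\varepsilon|du|^2),$$
and $\operatorname{div}B=O(\varepsilon)$. This proves the claim.

Substituting $X_0u=h-Bu$ in the left side of (6.3), we obtain
$$\|Q\|^2\le\|P\|^2+2\|\nabla^vh\|\|Q\|+C\varepsilon\|du\|^2. \tag{6.4}$$

*Step 2: bounding $P$ by $Q$.* The commutator $[B,\nabla^v]$ is of first order, with coefficients $O(\varepsilon)$. So (6.2) gives
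$$YP=-Q+e,\qquad|e|\le CE,\qquad E:=|\nabla^vh|+\varepsilon|du| .$$
Restrict these functions to the orbit $t\mapsto\phi^Y_tz$. Since $u$ is even, $P(t+\pi)=-P(t)$.

Differentiate $\int_0^\pi u(\phi_t^Yz)\,dt=0$ in the directions $(0,w)$ and $(w,0)$, with $w\in N_z$. By (6.1), and because $N_{\phi^Y_tz}$ is within $O(\varepsilon)$ of $N_z$,
$$\Big|\int_0^\pi(Q\sin t+P\cos t)\,dt\Big|+\Big|\int_0^\pi(Q\cos t-P\sin t)\,dt\Big|\le C\varepsilon\int_0^\pi|du|\,dt .$$
Insert $Q=e-\dot P$ and integrate by parts. The boundary terms vanish by antiperiodicity, so
$$\Big|\int_0^\pi P\cos t\,dt\Big|+\Big|\int_0^\pi P\sin t\,dt\Big|\le C\int_0^\pi E\,dt .$$
All the other Fourier frequencies of $P$ have modulus at least $3$. Hence
$$\int_0^\pi|P|^2\le\frac19\int_0^\pi|\dot P|^2+C\int_0^\pi E^2\le\frac29\int_0^\pi|Q|^2+C\int_0^\pi E^2 .$$
Integrate over $z$. Since $\phi^Y_t$ has Jacobian $1+O(\varepsilon)$,
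$$\|P\|^2\le\tfrac14\|Q\|^2+C\|E\|^2. \tag{6.5}$$

*Step 3.* Combining (6.4), (6.5) and $|X_0u|\le|h|+C\varepsilon|du|$ gives
$$\|du\|^2\le C\big(\|h\|^2+\|\nabla^vh\|^2\big)+C\varepsilon\|du\|^2 .$$
For small $\varepsilon$, the last term is absorbed. Finally, $\|u\|\le C\|h\|$ by Wirtinger's inequality on each orbit. ∎

### 6.3. A compactness lemma for the round metric

Let $\mathcal D_0K$ and $\mathcal DK$ be the symmetric parts of $DK$ and $\nabla K$. We use Michel's theorem [Mi] (see also [BE]): *a smooth symmetric $2$-tensor on the round $\mathbb{RP}^n$, $n\ge2$, whose integral over every closed geodesic vanishes, equals $\mathcal D_0K$ for a smooth $1$-form $K$.*

**Lemma 6.2.** *Let $f_j$ be symmetric $2$-tensors on $M$, bounded in $L^2$, with $\mathcal D_0^*f_j=0$. Suppose that $u_j$ is bounded in $H^1(SM)$ and $\|X_0u_j-f_j\|\to0$. Then $\|f_j\|\to0$.*

*Proof.* It suffices to prove this along a subsequence. So assume that $f_j\rightharpoonup f$ weakly, and that $u_j\to u\in H^1$ strongly in $L^2$. Then $X_0u=f$ and $\mathcal D_0^*f=0$.

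Both equations are preserved by smoothing over the isometry group. By Michel's theorem each smoothing of $f$ lies in the range of $\mathcal D_0$. It also lies in $\ker\mathcal D_0^*$, so it vanishes. Thus $f=0$. Replacing $u_j$ by $u_j-u$, we may assume that
$$u_j\to0\ \text{ in }L^2,\qquad f_j\to0\ \text{ in }H^{-1}.$$

Take the gnomonic chart $x\in\mathbb R^n$ centred at any point, and label directions by Euclidean unit vectors $\omega$. Then
$$X_0=\frac{\omega\cdot\partial_x}{|\omega|_g},\qquad|\omega|_g=\frac{\varrho}{1+|x|^2},\qquad\varrho=\sqrt{1+|x|^2-(x\cdot\omega)^2},$$
and $\omega\cdot\partial_x\varrho=0$. Let $\chi$ be a cutoff supported in $|x|<r$ and equal to $1$ near $0$. Put $U_j=\chi\varrho\,u_j$ and $F_j=\chi(1+|x|^2)f_j$. Then
$$\omega\cdot\partial_xU_j=F_j(\omega,\omega)+e_j,\qquad\|e_j\|\to0 .$$

Take the Fourier transform in $x$, and let $\hat F_j^\perp(\xi)$ be the restriction of $\hat F_j(\xi)$ to $\xi^\perp$. Consider the band $|\omega\cdot\xi|\le\delta|\xi|$, whose measure is comparable to $\delta$. On it,
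$$\hat F_j(\omega,\omega)=\hat F_j^\perp(\omega',\omega')+O(\delta|\hat F_j|),$$
where $\omega'$ is the nearest unit vector in $\xi^\perp$. Integrating squares over the band gives
$$\delta\,|\hat F_j^\perp|^2\le C\Big(\delta^3|\hat F_j|^2+\delta^2|\xi|^2\int|\hat U_j|^2d\omega+\int|\hat e_j|^2d\omega\Big).$$
Integrate in $\xi$ and divide by $\delta$. Since $U_j$ is bounded in $H^1$, we get $\limsup\|\hat F_j^\perp\|^2=O(\delta)$. As $\delta$ is arbitrary, $\|\hat F_j^\perp\|\to0$.

The equation $\mathcal D_0^*f_j=0$, together with $f_j\to0$ in $H^{-1}$, gives $\partial_a(g^{ab}F_{j,bc})\to0$ in $H^{-1}$. Since $g^{ab}=\delta^{ab}+O(r^2)$ on the support, the Euclidean divergence satisfies
$$\|\operatorname{div}F_j\|_{H^{-1}}\le Cr^2\|F_j\|+o(1).$$
A symmetric form is determined by its restriction to $\xi^\perp$ and its contraction with $\xi$. Treating $|\xi|\le1$ separately, we obtain
$$\|F_j\|\le C\big(\|\hat F_j^\perp\|+\|\operatorname{div}F_j\|_{H^{-1}}+\|F_j\|_{H^{-1}}\big)\le Cr^2\|F_j\|+o(1),$$
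with $C$ independent of $r$. For small $r$ this gives $\|F_j\|\to0$. Finitely many of the sets $\{\chi=1\}$ cover $M$. ∎

### 6.4. Killing forms and flatness

**Proposition 6.3.** *For small $\varepsilon$, the connection $\nabla$ has at least $n(n+1)/2$ linearly independent Killing forms.*

*Proof.* Since $\mathcal D-\mathcal D_0$ has order zero, $\mathcal D_0^*\mathcal D$ has the principal symbol of the self-adjoint elliptic operator $\mathcal D_0^*\mathcal D_0$. So it has index $0$. Its range is orthogonal to $\ker\mathcal D_0\cong\mathfrak{so}(n+1)$. Hence its kernel, which consists of smooth forms, has dimension at least $n(n+1)/2$.

It remains to show that, for small $\varepsilon$, $\mathcal D_0^*\mathcal DK=0$ implies $\mathcal DK=0$. If not, there are connections satisfying hypothesis (1), with $\varepsilon_j\to0$, and forms $K_j$ such that $f_j=\mathcal D_jK_j$ satisfies $\|f_j\|=1$ and $\mathcal D_0^*f_j=0$.

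By (2.1) and Lemma 2.1,
$$Y_j(e^{\psi_j}K_j)=w_jf_j,\qquad w_j:=\frac{T_j}\pi e^{\psi_j}\to1\ \text{ in }C^1 .$$
Let $u_j$ be $e^{\psi_j}K_j$ minus its mean along the orbits of $Y_j$. Since $f_j$ is quadratic in $v$, we have $\|\nabla^vf_j\|\le C\|f_j\|$. By Lemma 6.1, $u_j$ is bounded in $H^1$. Therefore
$$X_0u_j-f_j=(w_j-1)f_j-B_ju_j\to0\quad\text{in }L^2 .$$
Lemma 6.2 gives $\|f_j\|\to0$, a contradiction. ∎

**Proof of Theorem B.** What remains is classical prolongation. Let $K$ be a Killing form and $R$ the curvature of $\nabla$. Then $F=\nabla K$ is a closed $2$-form, and the Ricci identity gives
$$(\nabla_eF)(a,b)=K(R(a,b)e). \tag{6.6}$$
So $K$ is determined by the value of $(K,F)$ at any point $y$. These values lie in a space of dimension $n(n+1)/2$. By Proposition 6.3, all of them occur.

Take $K(y)=0$ and $F(y)$ arbitrary. Differentiating (6.6) at $y$ gives
$$(\nabla^2_{a,b}F-\nabla^2_{b,a}F)(a,b)=F(a,R(a,b)b)+F(R(a,b)a,b).$$
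By the Ricci identity, the left side also equals minus the right side. Since $F(y)$ is arbitrary,
$$a\wedge R(a,b)b+R(a,b)a\wedge b=0 .$$
Wedging with $b$ shows that $R(a,b)b\in\operatorname{span}(a,b)$.

Because $\nabla$ preserves the volume density of $g$, its Ricci tensor is symmetric. Its projective Weyl tensor is
$$W(a,b)e=R(a,b)e-\frac{\operatorname{Ric}(b,e)\,a-\operatorname{Ric}(a,e)\,b}{n-1},$$
which is totally trace-free and satisfies the first Bianchi identity.

For $b\neq0$, the map $a\mapsto W(a,b)b$ induces a trace-free endomorphism of $T_yM/\mathbb Rb$ preserving every line. This endomorphism is therefore zero. So $W(a,b)b=\alpha(a,b)\,b$ for a bilinear form $\alpha$. Taking the divergence in $b$ gives $(n+1)\alpha=0$. Thus $W$ is totally skew, and the Bianchi identity gives $W=0$.

Weyl's theorem [W] states that, in dimension $n\ge3$, a smooth connection with $W=0$ admits smooth local charts carrying geodesics to straight lines. Lemma 2.2 completes the proof. ∎

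**Corollary.** *Let $\nabla^t$, $0\le t\le1$, be smooth tame Zoll connections on $\mathbb{RP}^n$, $n\geq3$, depending continuously on $t$ in the $C^1$ topology. If $\nabla^0$ is standard, then every $\nabla^t$ is standard.*

*Proof.* The set of $t$ for which $\nabla^t$ is standard is open by Theorem B. By Weyl's theorem and Lemma 2.2, it is the set on which $W=0$, so it is also closed. ∎
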